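\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1: #2.}\par\nopagebreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\e}{\epsilon}
\newcommand{\les}{\lessapprox}
\newcommand{\ges}{\gtrapprox}
\newcommand{\dimh}{\dim_{\mathrm H}}

\begin{document}
\title[An expander estimate beyond $4/3$]{A discretised polynomial expander estimate beyond the exponent $4/3$}
\author{Claude}
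\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $x(x+y)$ maps the product of two Borel sets of dimension $s\le 13/36$ onto a set of dimension at least $18s/13$, and we prove the corresponding $\de$-discretised estimate. The previous exponent $4/3$ is improved for every $s<3/7$. One ingredient is a sharp bound for approximately collinear triples in a Cartesian square.
\end{abstract}
\maketitle

\section{Introduction}
We prove an expander estimate and an incidence estimate. The second is used to obtain the first.

\subsection{Expander results}
Throughout the paper $f(x,y)=x(x+y)$. Raz and Zahl \cite{RZ} proved a discretised form of the Elekes--R\'onyai theorem \cite{ER}, which shows that $f$ expands dimension by an unspecified amount. Demeter and O'Regan made the gain explicit.

\begin{theorem}[{\cite[Theorem 1.2]{DO26}}]\label{thm.DO}
Let $0<s,t\le 2/3$. Suppose that $A,B\subset[1/2,1]$ are a $(\de,s,\de^{-\e})$-set and a $(\de,t,\de^{-\e})$-set, respectively. If $\cP\subset A\times B$ and $\#\cP>\de^\e\#A\#B$, then
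\[
N_\de(f(\cP))\gtrsim \de^{O(\e)}\de^{-2(s+t)/3}.
\]
\end{theorem}

For $s=t$ this is the exponent $4/3$, which for finite sets comes from one application of a Szemer\'edi--Trotter type theorem \cite{RSS}. Li, Pham, Pham and Shen \cite[Theorem 1.3]{LPPS} have since obtained the Hausdorff dimension bound $4s/3$, $s\le 2/3$, for every non-special analytic function of two variables, together with bounds for $s>2/3$. As far as we know, no exponent larger than $4/3$ was available in any range of $s$. Our main result supplies one. Put
\[
\Gamma(s)=\min\Big\{\frac{18s}{13},\ \frac{18s+2}{17}\Big\}.
\]

\begin{theorem}\label{thm.main}
Let $0<s<3/7$ and $\eta>0$. There is $\e>0$ such that the following holds for all small $\de$. Let $A,B\subset[1/2,1]$ be $\de$-separated $(\de,s,\de^{-\e})$-sets, and let $\cP\subset A\times B$ satisfy $\#\cP\ge\de^\e\#A\#B$. Then
\[
N_\de(f(\cP))\ge \de^{-\Gamma(s)+\eta}.
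\]
\end{theorem}

We have $\Gamma(s)>4s/3$ for all $s<3/7$, and $\Gamma(s)=18s/13$ for $s\le 13/36$. Unequal dimensions are treated in Proposition \ref{prop.main}, which improves the exponent $2(s+t)/3$ whenever $s<2t\le 1$ and $5s+2t<3$. The statement for Hausdorff dimension is as follows.

\begin{theorem}\label{thm.dim}
Let $0<s<3/7$, and let $A,B\subset\R$ be Borel sets of Hausdorff dimension at least $s$. Then
\[
\dimh f(A\times B)\ge\Gamma(s).
\]
\end{theorem}

For finite sets, Solymosi and Zahl \cite{SZ} reached the exponent $3/2$ by a proximity argument, and the possibility of a discretised analogue is raised in \cite{DO26}. We do not reach $3/2$, and we do not improve Theorem \ref{thm.DO} when $s=t\ge 3/7$.

Here is the idea, described informally for finite sets with $\#A=\#B=n$ and with $C=f(A\times B)$ of size $Kn$. Each map $y\mapsto f(x,y)$ is affine, so it preserves the \emph{shape} $(y_2-y_0)/(y_1-y_0)$ of a triple. The coincidences $f(x,y)=f(x',y')$ produce about $n^3/K$ triples in $B$ whose shapes are popular. By Szemer\'edi--Trotter, a shape occurring $r\ge n$ times in $B$ occurs $\gtrsim n^{3/2}r^{1/2}$ times in $C$. Two triples of the same shape form a collinear triple in $C\times C$, so we find about $n^6/K$ of these. There are at most about $(Kn)^4$, which suggests $K\gtrsim n^{2/5}$. In the discretised setting the triples must be chosen so that those of a given shape are not concentrated, and a loss occurs when $x'$ is close to $x$. This turns $7/5$ into $18/13$.

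The lines attached to pairs $(x,x')$ are those of \cite{RSS,DO26}. Counting collinear triples in a grid to prove growth goes back to Elekes and Ruzsa \cite{ERu}. Viewing rich lines as elements of the affine group is due to Elekes; see \cite{RS}. We keep track of sizes using entropy and conditionally independent copies, as in \cite{Tao}; see \cite{MO} for entropy methods in the discretised sum-product problem.

\subsection{An incidence estimate}
Our second result counts approximately collinear triples in $E\times E$, with a gain near the diagonal.

\begin{theorem}\label{thm.triples}
Let $0<\kappa\le1$, $0\le v\le 1$ and $K\ge1$. Let $E\subset[-K,K]$ be a $\de$-separated $(\de,\kappa,K)$-KT set. Let $\cC$ be the set of triples of points $(c_i,c_i')\in E\times E$, $i=0,1,2$, such that
\[
|c_1-c_0|,\,|c_2-c_0|\ge K^{-1},\qquad |c_i-c_i'|\le K\de^v,\qquad |\psi(c_i)-c_i'|\le K\de
\]
for some affine map $\psi:\R\to\R$ depending on the triple. Then
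\[
\#\cC\les K^{O(1)}\,\de^{\kappa v}\max\{\de^{-4\kappa},\de^{1-6\kappa}\}.
\]
\end{theorem}

For $v=0$ this is sharp, as an arithmetic progression in $[0,1]$ with $\de^{-\kappa}$ terms shows. Lines of slope one give the first term, and Cauchy--Schwarz over shapes gives the second. The case $\kappa=1/2$, $v=0$ is essentially contained in the work of Demeter and Wang \cite{DW}. We derive the general case from Theorem \ref{thm.qp} below. No separation between $c_1$ and $c_2$ is assumed, and this matters in the application.

\subsection{Definitions and notation}
We write $\#$ for cardinality and $N_\de$ for the $\de$-covering number. A set $A$ is a $(\de,s,C)$-\emph{set} if $N_\de(A\cap B(x,r))\le Cr^sN_\de(A)$ for all $x$ and all $r\ge\de$. It is a $(\de,s,C)$-\emph{KT set} if instead $N_\de(A\cap B(x,r))\le C(r/\de)^s$.

An $r$-\emph{tube} is the $O(r)$-neighbourhood of a line $y=\theta x+b$ with $(\theta,b)\in(r\Z)^2$ and $|\theta|\lesssim1$. Tubes are counted, and their non-concentration is measured, through the parameters $(\theta,b)$.

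The notation $X\les Y$ means that $X\lesssim_\upsilon\de^{-\upsilon}Y$ for every $\upsilon>0$. Along a sequence of scales it means $X\le\de^{-o(1)}Y$. We write $X\approx Y$ if $X\les Y\les X$.

\section{Auxiliary results}
We use two incidence theorems. The first is the point-line dual of a special case of \cite[Theorem 1.3]{DO25}, which is also stated as \cite[Theorem 2.1]{DO26}.

\begin{theorem}[Demeter--O'Regan]\label{thm.qp}
Let $0<\kappa\le1/2$, and let $P$ be a collection of dyadic $r$-squares in $[0,1]^2$. Assume that the columns meeting $P$ form an $(r,\kappa,K_1)$-KT set, and that the squares of $P$ in each column form an $(r,\kappa,K_2)$-KT set. For $p\in P$ let $Y(p)$ be an $(r,2\kappa,K_3)$-KT set of $r$-tubes meeting $p$, and let $\cL=\bigcup_pY(p)$. Then, for every $\upsilon>0$,
\[
\sum_{p\in P}\#Y(p)\lesssim_\upsilon r^{-\upsilon}K_3^{1/3}(K_1K_2)^{2/3}(r^{-2\kappa}\#P)^{1/3}(\#\cL)^{2/3}.
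\]
\end{theorem}

The second is the Furstenberg set estimate \cite[Theorem 4.1]{RW}, which builds on \cite{OS23}.

\begin{theorem}[Ren--Wang]\label{thm.RW}
Let $0<s\le1$, $0\le\tau\le2$ and $\eta>0$. There is $\e>0$ such that the following holds for small $r$. Let $P$ be a non-empty $(r,\tau,r^{-\e})$-set of $r$-squares in $[0,1]^2$. For $p\in P$ let $\T(p)$ be an $(r,s,r^{-\e})$-set of at least $N$ $r$-tubes meeting $p$. Then
\[
\#\bigcup_p\T(p)\ge Nr^{-\phi(\tau)+\eta},\qquad \phi(\tau)=\min\Big\{\tau,\frac{s+\tau}2,1\Big\}.
\]
\end{theorem}

\subsection{Uniform configurations}
In this section and in Section \ref{sec.proofmain}, $\de$ runs through a sequence of dyadic numbers tending to $0$, and we pass to subsequences freely. A \emph{configuration} is a non-empty set $\Omega=\Omega_\de$ with $\#\Omega\le\de^{-O(1)}$, and a \emph{variable} is a function on $\Omega$. A subset $\Omega'$ is \emph{dense} if $\#\Omega'\approx\#\Omega$. A variable $V$ is \emph{uniform} if all its non-empty fibres have size $\approx\#\Omega/\#V(\Omega)$ and the limit
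\[
H(V)=\lim_{\de\to0}\frac{\log\#V(\Omega)}{\log(1/\de)}
\]
exists. The following pigeonholing lemma is standard.

\begin{lemma}\label{lem.unif}
Any countable family of variables becomes uniform on some dense subset, along a subsequence. If $V$ is already uniform on $\Omega$, then $\#V(\Omega')\approx\#V(\Omega)$ for every dense $\Omega'$.
\end{lemma}
\begin{proof}
Consider first $V_1,\dots,V_k$. Pigeonholing gives numbers $N_i$ and a set $\Omega_1$, with $\#\Omega_1\ge(C\log(1/\de))^{-k}\#\Omega$, such that the $V_i$-fibre in $\Omega$ through each point of $\Omega_1$ has size in $[N_i,2N_i)$. Thus $\#V_i(\Omega_1)\le\#\Omega/N_i$. Starting from $\Omega_1$, repeatedly delete any $V_i$-fibre with fewer than $N_i\#\Omega_1/(2k\#\Omega)$ remaining elements. At most half of $\Omega_1$ is lost, and the surviving $V_i$-fibres have size $\approx N_i$. Now let $k\to\infty$ slowly and take a diagonal subsequence. The last assertion holds because a dense set must meet $\ges\#V(\Omega)$ fibres.
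\end{proof}

Suppose that $V$ takes values in $\R^d$ and $|V|\les1$. For $0\le r\le1$, let $[V]_r$ be the largest dyadic cube of side at most $\de^r$ containing $V$. \emph{Inside $H$, such a variable $V$ stands for $[V]_1$.}

Whenever we introduce variables or pass to a dense subset, we apply Lemma \ref{lem.unif} to all tuples formed from our variables and their discretisations at rational $r$. This does not change the values of $H$ already defined. Irrational $r$ are then covered by squeezing between rational ones, since $r\mapsto H([V]_r,W)$ is non-decreasing and $d$-Lipschitz. Put $H(V|W)=H(V,W)-H(W)$. We use three rules.

\begin{itemize}
\item On each fibre of $W$, the variable $V$ takes $\approx\de^{-H(V|W)}$ values. In particular $H(V|W)=0$ if $W$ \emph{determines} $V$, by which we always mean up to $\les1$ choices.
\item $H$ is the limit of the Shannon entropy for the uniform measure on $\Omega$, divided by $\log(1/\de)$. Hence it obeys the Shannon inequalities, such as $H(V|W,U)\le H(V|U)$. If equality holds we call $V$ and $W$ \emph{independent given} $U$. This property passes to functions of $V$ and $W$.
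\item To \emph{copy over} $U$ is to replace $\Omega$ by
\[
\{(\omega,\tilde\omega)\in\Omega^2:U(\omega)=U(\tilde\omega)\}.
\]
Each variable $V$ is now read on $\omega$, and has a copy $\tilde V$ read on $\tilde\omega$. The copies satisfy the same pointwise relations as the originals. Counting fibres shows that $H(\tilde V)=H(V)$, and that the copies are independent of the originals given $U$.
\end{itemize}

\subsection{A consequence of the Furstenberg estimate}
We need a version of Theorem \ref{thm.RW} for point sets with a large Frostman constant. The decomposition into blocks of scales in its proof follows the method of Orponen and Shmerkin \cite{OS23,OS26}.

\begin{lemma}\label{lem.growth}
Let $0<s\le1$. Let $p$ and $L=(\theta,b)$ be $\R^2$-valued variables with $|p|,|b|\les1$ and $|\theta|\lesssim1$, such that $p$ lies on the line $y=\theta x+b$. Let $\xi$ be any variable and put $\rho(r)=H([p]_r|\xi)$. Suppose that, for all $0\le r\le1$,
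\[
H([\theta]_r|p,\xi)\ge sr,\qquad \rho(r)\ge sr-D,\qquad \rho(1)-\rho(r)\le(2-s)(1-r).
\]
Then $2H(L|\xi)\ge 3s+\rho(1)-D$.
\end{lemma}
\begin{proof}
Since $H(L|\xi)=\rho(1)+H(L|p,\xi)-H(p|L,\xi)$ and $H(L|p,\xi)\ge s$, it suffices to prove
\begin{equation}\label{eq.mult}
H(p|L,\xi)\le\tfrac12(\rho(1)-s+D).
\end{equation}

Suppose that $r'<r''$ and $\rho(r)-\rho(r')\ge\tau(r-r')$ on $[r',r'']$. We claim that
\begin{equation}\label{eq.block}
H([p]_{r''}\,|\,[p]_{r'},L,\xi)\le\rho(r'')-\rho(r')-\phi(\tau)(r''-r').
\end{equation}
Rescale the square $[p]_{r'}$ to the unit square, and let $T$ be the tube at scale $\De\sim\de^{r''-r'}$ obtained by rounding the parameters of the rescaled line. It is determined by $[L]_1$ and $[p]_{r'}$. Fix the values of $\xi$ and $[p]_{r'}$. By uniformity, the rescaled squares $[p]_{r''}$ form a $(\De,\tau,\De^{-o(1)})$-set. Since $H([\theta]_r|[p]_{r''},\xi)\ge sr$ for all $r$, the tubes $T$ occurring with any one of these squares form a $(\De,s,\De^{-o(1)})$-set. Theorem \ref{thm.RW} gives
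\[
H(T|[p]_{r'},\xi)-H(T|[p]_{r''},\xi)\ge\phi(\tau)(r''-r').
\]
The left side equals $\rho(r'')-\rho(r')-H([p]_{r''}|[p]_{r'},T,\xi)$, and \eqref{eq.block} follows.

Fix an integer $k\ge 1$. For $0\le j\le2k+1$ put $\tau_j=j/k$, and let $r_j$ be the smallest minimiser of $\rho(r)-\tau_jr$ on $[0,1]$. Then $0=r_0\le\dots\le r_{2k+1}=1$. With $\ell_j=r_{j+1}-r_j$, we have
\[
\rho(r)-\rho(r_j)\ge\tau_j(r-r_j)\ \text{ for all } r,\qquad \rho(r_{j+1})-\rho(r_j)\le\tau_{j+1}\ell_j.
\]
If $\ell_j>0$, taking $r=1$ shows that $\tau_j\le2-s$, so $\tau_j-\phi(\tau_j)=\frac12\max\{0,\tau_j-s\}$. Let $r_*=r_j$ for the first $j$ with $\tau_j>s$. Summing \eqref{eq.block} over the blocks gives
\[
H(p|L,\xi)\le\frac1k+\frac12\sum_{\tau_j>s}(\tau_j-s)\ell_j\le\frac1k+\frac12\big(\rho(1)-\rho(r_*)-s(1-r_*)\big).
\]
Use $\rho(r_*)\ge sr_*-D$ and let $k\to\infty$ to obtain \eqref{eq.mult}.
\end{proof}

\section{Proofs of expander results}
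For $0<s<2t\le1$ define
\[
q=\max\Big\{0,\ \frac{2s-t}{2(2t-s)},\ \frac{5s-4t}{3(2t-s)}\Big\}
\]
and
\[
\Gamma(s,t)=\frac{2(s+t)}3+\min\Big\{\frac{2t-s}{15+9q},\ \frac{3-5s-2t}{21+9q}\Big\}.
\]
If $s=t$, then $q=1/2$ and $\Gamma(s,s)=\Gamma(s)$. So Theorem \ref{thm.main} is a special case of the next proposition.

\begin{proposition}\label{prop.main}
Let $0<s<2t\le1$, let $M$ be a positive integer, and let $\eta>0$. There is $\e>0$ such that the following holds for all small $\de$. Let $A\subset[1/2,1]$ be a $(\de,s,\de^{-\e})$-set and let $B\subset[-M,M]$ be a $(\de,t,\de^{-\e})$-set, both non-empty and $\de$-separated. If $\cP\subset A\times B$ and $\#\cP\ge\de^\e\#A\#B$, then
\[
N_\de(f(\cP))\ge\de^{-\Gamma(s,t)+\eta}.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop.main}}\label{sec.proofmain}
We assume Theorem \ref{thm.triples}, which is proved in Section \ref{sec.triples}.

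\step{1}{An extremal sequence}
By rounding, we may take $\de$ dyadic and $A,B\subset\de\Z$. Call a sequence of quadruples $(\de,A,B,\cP)$ \emph{admissible} if $\de\to0$ and the hypotheses hold with $\e\to0$. Let $\gamma$ be the infimum of
\[
\liminf\frac{\log N_\de(f(\cP))}{\log(1/\de)}
\]
over all admissible sequences. We must show that $\gamma\ge\Gamma(s,t)$. By a diagonal argument there is an admissible sequence with $N_\de(f(\cP))\approx\de^{-\gamma}$.

Keep each point of $A$ independently with probability $\min\{1,\de^{-s}/\#A\}$, and do the same for $B$ with $t$ in place of $s$. By Chernoff's bound, outside an event of probability $O(\de^{10})$ the new sets are KT sets of dimensions $s$ and $t$ with constants $\les1$. The expected number of surviving pairs in $\cP$ is $\ges\de^{-s-t}$. We may therefore assume that $A$ and $B$ are such KT sets, that $\#\cP\approx\de^{-s-t}$, and that $N_\de(f(\cP))\les\de^{-\gamma}$.

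Take $\cP$ as our configuration, with variables $x$, $y$ and $z=f(x,y)$, and make it uniform. Then $H(x)=s$, $H(y)=t$, the variables $x,y$ are independent, and
\begin{equation}\label{eq.frost}
\alpha(r):=H([x]_r)\ge sr,\qquad H([y]_r)\ge tr.
\end{equation}
For $0<r\le 1$, the left endpoints of the pairs $([x]_r,[y]_r)$ form an admissible sequence at scale $\sim\de^r$. The minimality of $\gamma$ therefore gives $H([z]_r)\ge\gamma r$, with equality at $r=1$. Let $C$ be the set of left endpoints of the intervals $[z]_1$. We have shown that
\begin{equation}\label{eq.CKT}
C\text{ is a }(\de,\gamma,\de^{-o(1)})\text{-KT set}.
\end{equation}
Note also that $t=H(z|x)\le\gamma\le1$.

\step{2}{A double coincidence}
Write $y_0=y$, let $y_1$ be a copy of $y$ over $x$, and put $z_i=f(x,y_i)$. Then
\begin{equation}\label{eq.generic}
H(x,y_0,y_1)=s+2t.
\end{equation}
Pigeonhole so that $|y_1-y_0|+\de\approx\de^r$. Independence gives $H([y_1]_r)=H([y_1]_r|y_0)=0$, so $r=0$ by \eqref{eq.frost}. Thus $|y_1-y_0|\approx1$.

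Next let $(x',y_0',y_1')$ be a copy of $(x,y_0,y_1)$ over $([z_0]_1,[z_1]_1)$. Then
\begin{equation}\label{eq.collide}
|f(x,y_i)-f(x',y_i')|\le\de.
\end{equation}
Given $x$ and $x'$, each of $y_i$, $y_i'$, $[z_i]_1$ determines the other two. Hence
\begin{equation}\label{eq.four}
H(x,x',y_0,y_1)=2s+4t-H(z_0,z_1).
\end{equation}
Pigeonhole so that $|x-x'|+\de\approx\de^u$ for some $0\le u\le1$. Now $x'$ determines $[x]_u$, while $x$ and $x'$ are independent given $(z_0,z_1)$. It follows that
\begin{equation}\label{eq.udet}
H([x]_u|z_0,z_1)=0.
\end{equation}

Put $g=H([x]_u|z)$. By \eqref{eq.udet},
\[
H(z_0,z_1)\le\alpha(u)+2H(z|[x]_u)=2\gamma+2g-\alpha(u).
\]
Averaging this with $H(z_0,z_1)\le2\gamma$ gives $H(z_0,z_1)\le2\gamma+g-\alpha(u)/2$. On the other hand, $(x,y_0)$ determines $[z_0]_1$ and $[x']_u$, so
\[
H(x,x',y_0)\le s+t+H(x'|z_0,[x']_u)=2s+2t-\gamma-g.
\]
Define
\[
R=H(y_1|x,x',y_0),\qquad m=R-(2t-\gamma).
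\]
Combining the last two estimates with \eqref{eq.four}, we get
\begin{equation}\label{eq.A}
2m\ge\alpha(u)\ge su.
\end{equation}

\step{3}{Adding a third point}
Let $\bar x$ be a copy of $x$ over $(y_0,y_1)$, and then let $\bar x'$ be a copy of $x'$ over $(y_0',y_1')$. By \eqref{eq.generic}, each has $H$-value $s$ and is independent of all variables introduced before it. Finally, let $(y_2,y_2')$ be a copy of $(y_1,y_1')$ over $(x,x',\bar x,\bar x',y_0,y_0')$. Write $\by=(y_0,y_1,y_2)$ and $\by'=(y_0',y_1',y_2')$.

Pointwise relations are inherited by copies. So \eqref{eq.collide} holds for $i=0,1,2$, we have $|y_2-y_0|\approx|y_2'-y_0'|\approx1$, and every $f(\bar x,y_i)$ and $f(\bar x',y_i')$ lies within $\de$ of $C$. Moreover
\[
R=H(y_2|x,x',\bar x,\bar x',y_0,y_1)\le H(y_2|x,x',y_0,y_1)\le H(y_2|x,x',y_0)=R.
\]
Equality holds throughout. Therefore $(\bar x,\bar x')$ is independent of $(x,x',\by)$, and by \eqref{eq.four}
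\begin{equation}\label{eq.five}
H(x,x',\by)\ge2s+4t-2\gamma+R.
\end{equation}

The properties we have obtained are symmetric in the primed and unprimed variables. We may thus assume that $H(\by)\ge H(\by')$. Put
\[
\iota=H(\by)-2t-R.
\]
Since $H(y_2|y_0,y_1)\ge R$, we have $\iota\ge0$. Also $H(x',\by')\ge s+2t+R$, so $H(x'|\by')\ge s-\iota$. As $H(x'|[x']_r)\le s(1-r)$, we conclude that
\begin{equation}\label{eq.spread}
H([x']_r|\by')\ge sr-\iota\qquad(0\le r\le1).
\end{equation}

\step{4}{Collinear triples in $B\times B$}
With $\tau=x'/x$, inequality \eqref{eq.collide} reads
\begin{equation}\label{eq.line}
y_i=\tau y_i'+(\tau^2-1)x+O(\de),\qquad i=0,1,2.
\end{equation}
In particular $|y_i-y_i'|\les\de^u$. Because $|y_1'-y_0'|\approx1$, the variables $\by'$ and $[(y_0,y_1)]_r$ fix both $\tau$ and $(\tau^2-1)x$ up to an error $\les\de^r$. If $r>u$, then $|\tau^2-1|\approx\de^u$, so they fix $x$ and $x'$ up to an error $\les\de^{r-u}$. The case $r=u$ being trivial, we have
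\begin{equation}\label{eq.recover}
H\big([x']_{r-u}\,\big|\,\by',[(y_0,y_1)]_r\big)=0\qquad(u\le r\le1).
\end{equation}
Take $r=1$. Since $(\by,\by',x')$ determines $x$, we obtain
\[
H(x,x'|\by,\by')\le H(x'|[x']_{1-u})\le su.
\]
By \eqref{eq.line}, Theorem \ref{thm.triples} applies to the points $(y_i',y_i)$ with $E=B$, $\kappa=t\le1/2$, $v=u$ and $K\les1$. It gives $H(\by,\by')\le4t-tu$. Comparing with \eqref{eq.five}, we find
\begin{equation}\label{eq.B}
m+(t-s)u\le3\gamma-2(s+t).
\end{equation}

\step{5}{Triples of a given shape are not concentrated}
Define
\[
\lambda=\frac{y_2-y_0}{y_1-y_0},\qquad \xi=\big([\lambda]_1,[(y_0,y_1)]_u\big),\qquad \rho(r)=H\big([(y_0,y_1)]_r\,\big|\,\xi\big).
\]
By \eqref{eq.line}, the shape of $\by'$ differs from $\lambda$ by $\les\de$. As $|y_i-y_i'|\les\de^u$, it follows that $\by'$ determines $\xi$. For $r\ge u$, \eqref{eq.recover} and \eqref{eq.spread} then give
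\begin{equation}\label{eq.rho}
\rho(r)\ge H\big([(y_0,y_1)]_r\,\big|\,\by'\big)\ge H([x']_{r-u}|\by')\ge sr-(su+\iota).
\end{equation}
For $r<u$ the resulting lower bound on $\rho(r)$ is trivial. Since $B$ is a KT set,
\begin{equation}\label{eq.rhoKT}
\rho(1)-\rho(r)\le2t(1-r)\le(2-s)(1-r).
\end{equation}
Lastly, $(y_0,y_1,\xi)$ and $\by$ determine each other, so $\rho(1)=H(\by)-H(\xi)$.

\step{6}{Moving the triples into $C$}
Put $w_i=f(\bar x,y_i)$, $\bw=(w_0,w_1,w_2)$ and $d=y_1-y_0$. Then $w_1-w_0=\bar xd$. Consider
\[
p=\Big(\frac1{d^2},\ \frac{y_0}d\Big),\qquad L=(\theta,b)=\Big(w_0-w_1,\ \frac{w_0}{w_1-w_0}\Big).
\]
The point $p$ lies on the line with slope $\theta$ and intercept $b$, because
\[
\frac{\theta}{d^2}+b=-\frac{\bar x}d+\frac{\bar x+y_0}d=\frac{y_0}d.
\]
Since $|d|\approx1$, the variables $[p]_r$ and $[(y_0,y_1)]_r$ determine each other, and $[\bw]_1$ determines $[L]_1$. As $\bar x$ is independent of $\by$,
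\[
H([\theta]_r|p,\xi)\ge H([\bar xd]_r|\by)=\alpha(r)\ge sr.
\]
By \eqref{eq.rho} and \eqref{eq.rhoKT}, Lemma \ref{lem.growth} applies with $D=su+\iota$. It yields
\[
H(\xi)+2H(\bw|\xi)\ge H(\by)+3s-su-\iota.
\]
Here $H(\by)-\iota=2t+R=4t-\gamma+m$, so the unknown $\iota$ cancels:
\begin{equation}\label{eq.X}
H(\xi)+2H(\bw|\xi)\ge3s+4t-\gamma+m-su.
\end{equation}

\step{7}{Collinear triples in $C\times C$}
The triple $\bw$ has shape $\lambda$. Since $(\bar x,y_0,y_1)$ is a copy of $(x,y_0,y_1)$, \eqref{eq.udet} gives $H([\bar x]_u|\bw)=0$. Together, $[\bar x]_u$ and $[\bw]_1$ determine $[(y_0,y_1)]_u$. Hence $H(\xi|\bw)=0$.

Let $v\in\{0,u\}$, and let $\tilde\bw$ be a copy of $\bw$ over $U=(\xi,[\bar x]_v)$. Then
\[
H(\bw,\tilde\bw)=2H(\bw)-H(U)\ge H(\xi)+2H(\bw|\xi)-\alpha(v).
\]
The shapes of $\bw$ and $\tilde\bw$ agree up to $\de$. So the affine map sending $w_0,w_1$ to $\tilde w_0,\tilde w_1$ sends $w_2$ to within $O(\de)$ of $\tilde w_2$. The definition of $U$ gives $|w_i-\tilde w_i|\les\de^v$ for $i=0,1$, and therefore also for $i=2$. Moreover $|w_1-w_0|\approx|w_2-w_0|\approx1$. By \eqref{eq.CKT} we may round these points to $C$ and apply Theorem \ref{thm.triples} with $\kappa=\gamma$. We get
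\[
H(\bw,\tilde\bw)\le\max\{4\gamma,6\gamma-1\}-\gamma v.
\]
Now use \eqref{eq.X}, choose the better of the two values of $v$, and recall that $\alpha(0)=0$ and $\alpha(u)\le2m$. This gives
\begin{equation}\label{eq.C}
\max\{5\gamma,7\gamma-1\}\ge3s+4t+m-su+\max\{0,\gamma u-2m\}.
\end{equation}

\step{8}{Optimising}
Write $\gamma=\gamma_0+e$, where $\gamma_0=2(s+t)/3>s$. By \eqref{eq.A} and \eqref{eq.B},
\[
3e\ge m+(t-s)u\ge(t-s/2)u\ge0.
\]
We claim that
\begin{equation}\label{eq.lp}
su-m-\max\{0,\gamma_0u-2m\}\le q\big(m+(t-s)u\big).
\end{equation}
Regard the right side minus the left side as a function of $m\ge su/2$. It is affine up to $m=\gamma_0u/2$ and increasing afterwards. At $m=su/2$ and at $m=\gamma_0u/2$ it equals, respectively,
\[
\frac u6\big(3q(2t-s)-(5s-4t)\big)\quad\text{and}\quad\frac u3\big(2q(2t-s)-(2s-t)\big).
\]
Both are non-negative by the definition of $q$, which proves \eqref{eq.lp}.

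Since $\gamma\ge\gamma_0$, we deduce from \eqref{eq.C} that $\max\{5\gamma,7\gamma-1\}\ge3s+4t-3qe$. That is,
\[
(5+3q)e\ge\frac{2t-s}3\qquad\text{or}\qquad(7+3q)e\ge\frac{3-5s-2t}3.
\]
In either case $\gamma\ge\Gamma(s,t)$. \qed

\subsection{Proof of Theorem \ref{thm.dim}}
Again we allow unequal dimensions.

\begin{proposition}
Let $0<s<2t\le1$, and let $A,B\subset\R$ be Borel sets with $\dimh A\ge s$ and $\dimh B\ge t$. Then $\dimh f(A\times B)\ge\Gamma(s,t)$.
\end{proposition}
\begin{proof}
The function $\Gamma$ is continuous. After decreasing $s$ and $t$ slightly, Frostman's lemma gives compactly supported probability measures $\mu_A$ on $A$ and $\mu_B$ on $B$, with Frostman exponents $s$ and $t$. We have $f(cx,cy)=c^2f(x,y)$ for all $c\ne0$. Restricting $\mu_A$ and dilating, we may therefore assume that the supports lie in $[1/2,1]$ and $[-M,M]$.

Suppose that $\dimh f(A\times B)<\sigma<\Gamma(s,t)$. Cover $f(A\times B)$ by arbitrarily short dyadic intervals $I$ with $\sum|I|^\sigma\le1$. For some large $j$, the preimage $G$ of the intervals of length $\de=2^{-j}$ satisfies $(\mu_A\times\mu_B)(G)\ge j^{-2}$. There are at most $\de^{-\sigma}$ such intervals.

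Sort the dyadic $\de$-intervals by their $\mu_A$-mass, and by their $\mu_B$-mass, discarding those of mass below $\de^{10}$. We find two families, each consisting of intervals of comparable mass, whose product meets $G$ in measure $\gtrsim j^{-4}$. Their left endpoints form a $(\de,s,O(j^4))$-set $A'$ and a $(\de,t,O(j^4))$-set $B'$. Let $\cP\subset A'\times B'$ correspond to the squares meeting $G$. Then $\#\cP\gtrsim j^{-4}\#A'\#B'$ and $N_\de(f(\cP))\lesssim\de^{-\sigma}$. For large $j$ this contradicts Proposition \ref{prop.main}.
\end{proof}

\section{Proof of Theorem \ref{thm.triples}}\label{sec.triples}
In this section $\les$ also hides factors $K^{O(1)}$. Put $\kappa_0=\min\{\kappa,1/2\}$, and let $\De\in(\de^{1-v}/2,\de^{1-v}]$ be dyadic.

\step{1}{Rescaling}
Send each pair $(c,c')\in E\times E$ with $|c-c'|\le K\de^v$ to the point
\[
\Big(\frac12+\frac c{2K},\ \frac12+\frac{c'-c}{8K^3\de^v}\Big)\in[0,1]^2.
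\]
A triple in $\cC$ becomes a triple $(p_0,p_1,p_2)$ within vertical distance $\De$ of a line with slope in $[-1,1]$. The abscissae of $p_1$ and $p_2$ differ from that of $p_0$ by at least $\chi=1/(2K^2)$.

Let $\nu$ give mass $K^{-C_0}\de^\kappa/C_0$ to each abscissa $x$, and let $\nu_x$ give mass $K^{-C_0}\de^{\kappa(1-v)}/C_0$ to each ordinate over $x$. If $C_0$ is a large constant, the KT condition gives
\begin{equation}\label{eq.qpm}
\nu(I),\ \nu_x(I)\le|I|^{\kappa_0}\qquad\text{for all intervals } I\subset[0,1] \text{ with } |I|\ge\De.
\end{equation}
Let $\mu$ be the planar measure with first marginal factor $\nu$ and fibres $\nu_x$, that is, $\mu(\{(x,y)\})=\nu(\{x\})\nu_x(\{y\})$. Each of our points has mass $\approx\de^{\kappa(2-v)}$. It suffices to show that our triples have $\mu^3$-measure $\les\De^{2\kappa_0}$. Indeed, this gives
\[
\#\cC\les\de^{-3\kappa(2-v)+2\kappa_0(1-v)},
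\]
and the exponent is $-4\kappa+\kappa v$ if $\kappa\le1/2$, and $1-6\kappa+(3\kappa-1)v\ge1-6\kappa+\kappa v$ otherwise.

At the cost of a factor $O(1/\chi)$, we may assume that the abscissa of $p_0$ lies in a fixed interval $J$ of length $\chi/2$. Let $\mu_0$ be the part of $\mu$ over $J$, and let $\mu_1$ be the part over $\{x:\operatorname{dist}(x,J)\ge\chi/2\}$.

For dyadic $r\in[\De,1]$, let $\T_r$ consist of the tubes
\[
\{(x,y):0\le x\le1,\ |y-\theta x-b|\le4r\},\qquad(\theta,b)\in(r\Z)^2\cap[-4,4)^2.
\]
For dyadic $r'\in[r,1]$, rounding $(\theta,b)$ down defines the \emph{ancestor} in $\T_{r'}$ of a tube in $\T_r$. A tube is contained in each of its ancestors, among which we count the tube itself. By separation,
\begin{equation}\label{eq.two}
\text{each pair in }\operatorname{supp}\mu_0\times\operatorname{supp}\mu_1\text{ lies in }\les1\text{ tubes of }\T_r.
\end{equation}
Each of our triples lies in a tube of $\T_\De$, so our goal is
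\begin{equation}\label{eq.goal}
\sum_{T\in\T_\De}\mu_0(T)\mu_1(T)^2\les\De^{2\kappa_0}.
\end{equation}

\step{2}{Passing to the densest ancestor}
For $T\in\T_r$ put $d_i(T)=r^{-2\kappa_0}\mu_i(T)$. Let $W(T)$ be the maximum of $d_0(S)$ and $d_1(S)$ over all ancestors $S$ of $T$. Call $S$ a \emph{peak} if $W(S)=\max\{d_0(S),d_1(S)\}$.

Assign to each $T\in\T_\De$ an ancestor $S$ at which $W(T)$ is attained. Then $S$ is a peak, and $\mu_1(T)\le\De^{2\kappa_0}W(S)$. By \eqref{eq.two}, the sum of $\mu_0(T)\mu_1(T)$ over the tubes assigned to $S$ is $\les\mu_0(S)\mu_1(S)$. Thus \eqref{eq.goal} will follow if, for each $r$,
\[
\sum_{S\in\T_r\text{ peak}}\mu_0(S)\mu_1(S)W(S)\les1.
\]
This statement is symmetric in $\mu_0$ and $\mu_1$, so we consider only peaks with $d_0\le d_1$. Those with $d_0<\de^{10}$ are negligible. The others fall into $\les1$ families $\cL$ on which $d_0\sim a$ and $d_1\sim w$, where $a\lesssim w$. We need to prove that
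\begin{equation}\label{eq.class}
\#\cL\cdot r^{4\kappa_0}aw^2\les1.
\end{equation}

\step{3}{Non-concentration of the tubes through a point}
Fix $p\in\operatorname{supp}\mu_1$ and a dyadic $r'\in[r,1]$. Consider the tubes of $\cL$ that contain $p$ and have slope in a given interval of length $r'$. They have $O(1)$ ancestors in $\T_{r'}$. By the peak property, each ancestor has $\mu_0$-mass $\lesssim w(r')^{2\kappa_0}$. The tubes themselves have $\mu_0$-mass $\sim ar^{2\kappa_0}$, and by \eqref{eq.two} they overlap $\les1$ times on $\operatorname{supp}\mu_0$. Their number is therefore $\les(w/a)(r'/r)^{2\kappa_0}$. In other words, the tubes of $\cL$ through $p$ form an $(r,2\kappa_0,K_3)$-KT set with $K_3\les w/a$.

\step{4}{Sampling}
Let $n=\lceil r^{-\kappa_0}\rceil$. Draw $n$ independent abscissae from the restriction of $\nu$ defining $\mu_1$. Over each drawn $x$, draw $n$ independent ordinates from $\nu_x$. These measures have mass at most one, and the missing mass is interpreted as drawing nothing. The expected number of incidences between the sample points and $\cL$ is
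\[
n^2\sum_{S\in\cL}\mu_1(S)\sim w\#\cL.
\]
By \eqref{eq.qpm} and Chernoff's bound, the following holds outside an event of probability $O(\de^{100})$. Every interval of length $r'\ge r$ contains $\lesssim\log(1/\de)(r'/r)^{\kappa_0}$ of the abscissae, and the same is true of the ordinates over each abscissa. The exceptional event contributes $O(\de^{90})$ to the expectation.

Outside this event, each dyadic $r$-square contains $\les1$ sample points. The at most $n^2$ occupied squares satisfy the hypotheses of Theorem \ref{thm.qp} with exponent $\kappa_0$ and $K_1,K_2\les1$. For an occupied square, we take $Y$ to be the set of tubes in $\cL$ containing one of its sample points. By Step 3 we may take $K_3\les w/a$. Hence
\[
w\#\cL\les(w/a)^{1/3}r^{-4\kappa_0/3}(\#\cL)^{2/3}.
\]
Cubing gives \eqref{eq.class}, and the theorem follows. \qed

\begin{remark}
Two features limit Proposition \ref{prop.main}. The first is the parameter $u$. If $u=0$, then \eqref{eq.C} gives $\max\{5\gamma,7\gamma-1\}\ge3s+4t$, which is the exponent $7/5$ for small $s=t$. We have not been able to remove the loss coming from $u>0$. The second is the term $\de^{1-6\kappa}$ in Theorem \ref{thm.triples}. It dominates once $C$ has dimension greater than $1/2$, and it is the reason that our gain vanishes at $s=t=3/7$.
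\end{remark}

\end{document}
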